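\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\title{On the longest increasing subsequence of $k$-wise uniform random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The longest increasing subsequence of a uniform permutation of size $n$ has length about $2\sqrt n$. We ask how long it can be when only the images of any $k$ points are required to be uniformly distributed. We prove that the largest possible expected length is $n^{k/(2k-1)}$, up to a factor $O(\log^3 n)$, for every $k\geq2$. In particular, no fixed amount of independence gives the exponent $1/2$. Our bounds are uniform in $k$. They show that the expected length is forced to be $O(\sqrt n)$ exactly when $k$ is at least of order $\log n$. We also prove that the $2\sqrt n$ law holds as soon as $k/\log n\to\infty$. The same results hold for $k$-wise independent sequences.
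\end{abstract}

\section{Introduction and main results}

For a finite sequence or a permutation $x$, let $\ell(x)$ be the length of its longest strictly increasing subsequence. Logan and Shepp \cite{LS} and Vershik and Kerov \cite{VK} solved Ulam's problem: if $\sigma_n$ is uniform on the symmetric group $\mathfrak S_n$, then $\ell(\sigma_n)/\sqrt n\to2$ in probability and in mean.

Let $2\leq k\leq n$. A random permutation $\sigma\in\mathfrak S_n$ is \emph{$k$-wise uniform} if, for all distinct $i_1,\dots,i_k$, the vector $(\sigma(i_1),\dots,\sigma(i_k))$ is uniform among the $k$-tuples of distinct elements of $\{1,\dots,n\}$. A sequence $X=(X_1,\dots,X_n)$ is \emph{$k$-wise independent} if any $k$ of its terms are independent and uniform on $[0,1]$. The first model embeds in the second. Indeed, let $U_{(1)}<\dots<U_{(n)}$ be uniform order statistics independent of $\sigma$. Then $X_i=U_{(\sigma(i))}$ is $k$-wise independent and $\ell(X)=\ell(\sigma)$. We therefore state universal bounds for sequences and give examples that are permutations.

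Benjamini, Gurel-Gurevich and Peled \cite{BGP} raised the general problem of finding how much independence a limit theorem for a given function requires. It has been studied for random walks \cite{BKR,Nar} and for random graphs \cite{AN}. The closest earlier result concerns percolation on the $n\times n$ grid. It is shown in \cite{BGP} that $k/\log n\to\infty$ preserves the threshold for crossings, and that $k$ must be at least $2^{\sqrt{\log\log n}}$. Meilijson \cite{Mei} studied last passage percolation when only the one-dimensional marginals are prescribed. For $\ell$, the classical first moment argument gives $\E\,\ell=O(\sqrt n)$ once $k$ is a large multiple of $\sqrt n$. We know of no earlier treatment of Ulam's problem for smaller $k$. In this article we determine the extremal exponent for every $k$, and the order of the independence that the $2\sqrt n$ law needs.

\subsection{The extremal exponent}

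Theorem~\ref{main} gives an upper bound and an almost matching construction. The constants depend on neither $n$ nor $k$.

\begin{theorem}\label{main}
There are absolute constants $c,C,\rho_0>0$ with the following properties. Let $2\leq k\leq n$ and $\rho=n^{1/(2k-1)}$.
\begin{itemize}
\item[(i)] Every $k$-wise independent sequence $X$ of length $n$ satisfies
\[
\E\,\ell(X)\leq C\,n^{k/(2k-1)}=C\sqrt{n\rho}.
\]
\item[(ii)] If $\rho\geq\rho_0$, there is a $k$-wise uniform permutation $\sigma\in\mathfrak S_n$ such that
\[
\p\left(\ell(\sigma)\geq \frac{c\,n^{k/(2k-1)}}{(\log\rho)^3}\right)\geq1-\frac1n .
\]
\end{itemize}
\end{theorem}

Thus the extremal exponents for $k=2,3,4,\dots$ are $2/3,\,3/5,\,4/7,\dots$, in both models. Part (ii) is the main difficulty, and we prove it in Subsections~\ref{sarray} and~\ref{slower}. The idea is to plant a long random path in an array and to hide it in about $\log_2k$ steps. Each step doubles the independence, by giving the cells off the path a small bias opposite to that of the cells on it. An induction from $j$ to $2j+1$ already appears in \cite{BGP}, where it is carried out with linear codes. Here the bias is produced by a hypercontractive estimate, whose sharpness gives the exact exponent. Part (i) is proved in Subsection~\ref{supper}.

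\subsection{The independence needed for the $2\sqrt n$ law}

The two halves of the law behave differently. The lower bound needs only a large constant $k$, whereas the upper bound needs a logarithmic one.

\begin{theorem}\label{lln}
For every $\varepsilon>0$ there are $k_\varepsilon,C_\varepsilon,n_\varepsilon$ such that, for $n\geq n_\varepsilon$ and every $k$-wise independent sequence $X$ of length $n$:
\begin{itemize}
\item[(i)] if $k\geq k_\varepsilon$, then $\E\,\ell(X)\geq(2-\varepsilon)\sqrt n$;
\item[(ii)] if $k\geq C_\varepsilon\log n$, then $\p\big(\ell(X)>(2+\varepsilon)\sqrt n\big)\leq1/n$.
\end{itemize}
\end{theorem}

Together, the two theorems locate the threshold.

\begin{corollary}\label{threshold}
Let $2\leq k_n\leq n$. The following statements hold for $k_n$-wise uniform permutations $\sigma_n\in\mathfrak S_n$, and likewise for $k_n$-wise independent sequences.
\begin{itemize}
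\item[(i)] If $k_n/\log n\to\infty$, then $\ell(\sigma_n)/\sqrt n\to2$ in $L^1$ for every choice of $(\sigma_n)$.
\item[(ii)] If $k_n/\log n\to0$, then $\ell(\sigma_n)/\sqrt n\to\infty$ in probability for some choice of $(\sigma_n)$.
\item[(iii)] We have $\E\,\ell(\sigma_n)=O(\sqrt n)$ for every choice of $(\sigma_n)$ if and only if $\liminf k_n/\log n>0$.
\end{itemize}
\end{corollary}

We prove Theorem~\ref{lln} and Corollary~\ref{threshold} in Subsection~\ref{slln}. Two finer questions remain open. We do not know whether a power of $\log\rho$ is needed in Theorem~\ref{main}. Nor do we know whether $k=A\log n$, for one large fixed $A$, forces the exact constant $2$. By Theorem~\ref{main}, it does not when $A$ is small.

\section{Proof of results}

\subsection{General tools}

We work on $\{0,\dots,g-1\}^I$, where $I$ is finite. Norms and densities refer to the uniform measure. Write $F=\sum_{S\subset I}F^{=S}$ for the Hoeffding decomposition of a function $F$, and call $|S|$ the \emph{degree} of the component $F^{=S}$. Put
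\[
F^{\leq t}=\sum_{|S|\leq t}F^{=S},\qquad T_\lambda F=\sum_S\lambda^{|S|}F^{=S},\qquad L_SF=\sum_{S'\supset S}F^{=S'} .
\]
Under a probability density $f$, any $t$ coordinates are independent and uniform if and only if $f^{\leq t}=1$.

For $y\in\{0,\dots,g-1\}^S$, let $D_{S,y}F$ be the function of the coordinates outside $S$ obtained from $L_SF$ by setting the coordinates in $S$ to $y$. Define
\[
\|F\|_*=\max_{S\neq\emptyset,\;y}g^{-|S|/2}\|D_{S,y}F\|_2 .
\]
Since $g^{-|S|}\|D_{S,y}F\|_2^2\leq\|L_SF\|_2^2$, we have $\|F\|_*\leq\|F\|_2$. For fixed $S$ and $y$, the functions $D_{S,y}F^{=S'}$ are orthogonal. This gives a fact that we use repeatedly: if the components of $F$ are multiplied by scalars of modulus at most $\kappa$, then $\|F\|_2$, $\|D_{S,y}F\|_2$ and $\|F\|_*$ are multiplied by at most $\kappa$.

The first lemma is a form of the global hypercontractive inequality of Keevash, Lifshitz, Long and Minzer \cite{KLLM}; see also \cite{KLM}. We include a proof.

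\begin{lemma}\label{moment}
Let $h$ have degree at most $t$, and let $B(h)=\max_{S,y}\|D_{S,y}h\|_2$, where $S=\emptyset$ is allowed. For every even $q\geq4$,
\[
\|h\|_q\leq(2q)^tB(h).
\]
Moreover, $\|h\|_2\leq(64g)^t\|h\|_1$.
\end{lemma}

\begin{proof}
Let $a$ be a vector and $u$ a centered random vector in a Euclidean space. We claim that
\begin{equation}\label{onevar}
\E|a+u/q|^q\leq\big(\E|a+u|^2\big)^{q/2}+\E|u|^q .
\end{equation}
Expand $(|a|^2+2r\langle a,u\rangle+r^2|u|^2)^{q/2}$ in powers of $r$. The coefficient of $r$ is centered. For $i\geq2$, the coefficient of $r^i$ has modulus at most
\[
\tbinom qi|a|^{q-i}|u|^i\leq\tbinom qi\big(|a|^{q-2}|u|^2+|u|^q\big).
\]
Since $\sum_{i\geq2}\binom qiq^{-i}\leq e-2<1$, the left side of \eqref{onevar} is at most $|a|^q+|a|^{q-2}\E|u|^2+\E|u|^q$. This proves the claim.

Let $F=T_qh$. For $J\subset I$, let $F_J$ be obtained by applying $T_{1/q}$ to $F$ in the coordinates outside $J$ only. Put
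\[
\Phi_J=\sum_{S\subset J}\E\,\|L_SF_J\|_{L^2(J\setminus S)}^q ,
\]
where the norm is taken over the coordinates in $J\setminus S$ and the expectation over all the others. Applying \eqref{onevar} in a coordinate $i\notin J$ gives $\Phi_J\leq\Phi_{J\cup\{i\}}$. Hence
\[
\|h\|_q^q=\Phi_\emptyset\leq\Phi_I=\sum_S\E_y\|D_{S,y}F\|_2^q\leq\big(q^tB(h)\big)^{q-2}\sum_S\|L_SF\|_2^2 .
\]
The last sum is at most $2^t\|F\|_2^2\leq2^t(q^tB(h))^2$, which gives the first assertion.

As $B(h)\leq g^{t/2}\|h\|_2$, the case $q=4$ gives $\|h\|_4\leq(8\sqrt g)^t\|h\|_2$. The second assertion now follows from H\"older's inequality $\|h\|_2^2\leq\|h\|_1^{2/3}\|h\|_4^{4/3}$.
\end{proof}

Next we replace a polynomial by a bounded function with the same low-degree part. Duality and hypercontractivity are combined in a similar way by O'Donnell and Zhao \cite{OZ}.

\begin{lemma}\label{bounded}
Let $G=2^b\geq64g$, with $b$ an integer. Let $h$ have degree at most $t$, where $t\geq1$, and suppose that $(32b)^tB(h)\leq Q\leq G^t$. Then there is a function $\varphi$ with
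\[
\varphi^{\leq t}=h,\qquad\|\varphi\|_\infty\leq Q+1,\qquad\|\varphi-h\|_2\leq G^{-t}.
\]
\end{lemma}

\begin{proof}
Take $q=8b$ and $w=h\one_{|h|>Q}$. By Lemma~\ref{moment}, $\|h\|_q\leq2^{-t}Q$, so
\[
\|w\|_2\leq Q\big(\|h\|_q/Q\big)^{q/2}\leq QG^{-4t}\leq G^{-3t}.
\]
For every $P$ of degree at most $t$, the same lemma gives $|\langle w,P\rangle|\leq G^{-2t}\|P\|_1$. By the Hahn--Banach theorem, there is $w'$ with $\|w'\|_\infty\leq G^{-2t}$ and $(w')^{\leq t}=w^{\leq t}$. Take $\varphi=h-w+w'$.
\end{proof}

We also need a random path that has small total variation and rarely meets an independent copy. Paths of this kind go back to Benjamini, Pemantle and Peres \cite{BPP}, and were used to hide a signal in \cite{ACHZ}.

Let $R=2^d\geq8$, and let $\epsilon_{i,p}$ be independent fair bits. The \emph{dyadic path of height $R$} is
\[
\Gamma(x)=\sum_{i=0}^{d-1}2^i\,\epsilon_{i,\lfloor x/2^i\rfloor},\qquad0\leq x<4R .
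\]
We identify $\Gamma$ with its graph, which is a set of cells in a $4R\times R$ grid. Each cell belongs to $\Gamma$ with probability $1/R$. The $i$-th bit changes at most $4R/2^i$ times, so
\begin{equation}\label{var}
\sum_x|\Gamma(x+1)-\Gamma(x)|\leq4Rd .
\end{equation}

\begin{lemma}\label{path}
Let $\Gamma,\Gamma'$ be independent dyadic paths and $0<\theta\leq1/(100d)$. Put $\mathcal E=\exp\big(\theta(|\Gamma\cap\Gamma'|+16)\big)$ and, for a cell $\mathsf c$, put $w_{\mathsf c}(\Gamma)=\one_{\mathsf c\in\Gamma}+\frac1{R-1}$. Then
\[
\E\,\mathcal E\leq2,\qquad\E\big[w_{\mathsf c}(\Gamma)w_{\mathsf c}(\Gamma')\,\mathcal E\big]\leq(5/R)^2 .
\]
\end{lemma}

\begin{proof}
Fix $\Gamma'$. In a dyadic block of $2^i$ columns, let $Z_i$ count the columns at which the bits $0,\dots,i$ of $\Gamma$ and $\Gamma'$ all agree. Put $a_i=\E e^{\theta Z_i}-1$. Then $a_0=(e^\theta-1)/2\leq\theta$.

Bit $i$ is constant on the block and agrees with probability $1/2$, and the lower bits in the two halves are independent. Hence $a_i=a_{i-1}+a_{i-1}^2/2$, and so $1/a_i\geq1/a_{i-1}-1/2$. It follows that $a_i\leq2\theta$ for all $i<d$.

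Conditioning on $\mathsf c\in\Gamma$ fixes only the bits of the blocks that contain the column of $\mathsf c$. The other columns split into $d+6$ dyadic blocks of length at most $2^{d-1}$. Therefore
\[
\E[\mathcal E\mid\Gamma',\ \mathsf c\in\Gamma]\leq e^{17\theta}(1+2\theta)^{d+6}\leq2 .
\]
Averaging over the cells of one column gives $\E[\mathcal E\mid\Gamma']\leq2$. Consequently, the second expectation in the statement is at most $2\big(\frac1R+\frac1{R-1}\big)^2\leq(5/R)^2$.
\end{proof}

\subsection{A $k$-wise independent array with a trail}\label{sarray}

Let $g$ divide $H$. A \emph{$(W,H)$-array} is a family $Y=(Y_{x,z})$ with values in $\{0,\dots,g-1\}$, indexed by $0\leq x<W$ and $0\leq z<H/g$. A \emph{trail} of $Y$ is a function $\zeta:\{0,\dots,W-1\}\to\{0,\dots,H-1\}$ such that
\[
Y_{x,\lfloor\zeta(x)/g\rfloor}\equiv\zeta(x)\pmod g\qquad\text{for all }x .
\]
Its \emph{variation} is $\sum_x|\zeta(x+1)-\zeta(x)|$. One may picture a $W\times H$ grid in which each vertical run of $g$ sites has one occupied site. A trail visits an occupied site in every column.

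From now on, $b$ is an integer larger than a suitable absolute constant, and
\begin{equation}\label{param}
G=2^b,\qquad \Lambda=16000\,b^{3/2},\qquad g=\text{the largest power of $2$ not exceeding }\frac{G}{2^{39}b^5}.
\end{equation}

\begin{proposition}\label{array}
Let $k\geq2$, $m=\lfloor\log_2k\rfloor$, $H=gG^{k-1}$ and $W=4^{m+1}H$. There is a probability density $f$ on $(W,H)$-arrays such that:
\begin{itemize}
\item[(a)] $f^{\leq k}=1$;
\item[(b)] $\|T_\lambda f\|_2\leq\sqrt2$ for $\lambda=1/(\Lambda\sqrt g)$;
\item[(c)] every array with $f>0$ has a trail of variation at most $3bW$.
\end{itemize}
\end{proposition}

\begin{proof}
For $0\leq s\leq m$, put
\[
j_s=\lfloor k/2^{m-s}\rfloor,\qquad H_s=gG^{j_s-1},\qquad W_s=4^{s+1}H_s .
\]
Then $j_0=1$, $j_m=k$, $2^s\leq j_s<2^{s+1}$ and $j_s\in\{2j_{s-1},2j_{s-1}+1\}$. Put also
\[
\delta_s=\frac1{10\sqrt{2^sb}},\qquad\kappa_s=(\delta_s/2)^{2^{1-s}},\qquad\lambda_s=\frac{\delta_0}{\sqrt g}\prod_{i=1}^s\kappa_i .
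\]
Since $\prod_{i\geq1}\kappa_i=1/(1600b)$, we have $1/(\Lambda\sqrt g)\leq\lambda_s\leq1$.

We construct probability densities $f_s$ on $(W_s,H_s)$-arrays such that
\begin{equation}\label{inv}
f_s^{\leq j_s}=1,\qquad\|T_{\lambda_s}f_s-1\|_2\leq1,\qquad\|T_{\lambda_s}f_s\|_*\leq\frac1{H_s}.
\end{equation}
Then $f=f_m$ satisfies (a) and (b). We check (c) at the end.

\medskip\noindent\emph{The initial density.}
A $(4g,g)$-array has one entry $Y_x$ per column. Let $f_0$ be the density of the dyadic path $\Gamma$ of height $g$. Its coordinates are uniform, so $f_0^{\leq1}=1$. Moreover,
\[
T_{\lambda_0}f_0=\E_\Gamma\prod_x\big(1+\lambda_0(g\one_{Y_x=\Gamma(x)}-1)\big).
\]
We compute squared norms using two independent paths $\Gamma,\Gamma'$. The inner product of their factors in column $x$ is $1+\lambda_0^2(g\one_{\Gamma(x)=\Gamma'(x)}-1)$. This lies between $0$ and $\exp(\delta_0^2\one_{\Gamma(x)=\Gamma'(x)})$. Lemma~\ref{path} with $\theta=\delta_0^2$ gives $\|T_{\lambda_0}f_0\|_2^2\leq2$, which is the second condition in \eqref{inv}.

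In $g^{-|S|/2}D_{S,y}T_{\lambda_0}f_0$, the factor of a column $x\in S$ becomes the constant $\delta_0(\one_{\Gamma(x)=y_x}-1/g)$. Its modulus is at most $1$, and also at most $\delta_0w_{(x,y_x)}(\Gamma)$. We use the second bound for one $x\in S$ and the first for the others. Lemma~\ref{path} then gives $\|T_{\lambda_0}f_0\|_*\leq5\delta_0/g\leq1/H_0$.

\medskip\noindent\emph{The opposite bias.}
Suppose that $f_{s-1}$ has been constructed. Write
\[
j=j_{s-1},\qquad t=j_s,\qquad R=G^{t-j}=H_s/H_{s-1},\qquad h=f_{s-1}^{\leq t}-1 .
\]
By \eqref{inv}, $\|h\|_2\leq\lambda_{s-1}^{-t}\leq\Lambda^tg^{t/2}$. For $1\leq|S|\leq t$, we similarly have
\[
\|D_{S,y}h\|_2\leq\lambda_{s-1}^{-t}\,\frac{g^{|S|/2}}{H_{s-1}}\leq\Lambda^tg^{t-j},
\]
because $H_{s-1}\geq g^j$. Since $t\leq2(t-j)$, it follows that $B(h)\leq\Lambda^tg^{t-j}$ and, by \eqref{param},
\[
(32b)^tB(h)\leq\big((32b\Lambda)^2g\big)^{t-j}\leq(G/2)^{t-j}\leq R/2 .
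\]
Lemma~\ref{bounded} with $Q=R/2$ provides $\varphi$ such that
\[
\varphi^{\leq t}=h,\qquad\|\varphi\|_\infty\leq R-1,\qquad\|\varphi-h\|_2\leq G^{-t}\leq1/H_{s-1}.
\]
In particular, $1-\varphi/(R-1)$ is a probability density.

\medskip\noindent\emph{The next density.}
View a $(W_s,H_s)$-array as a $4R\times R$ grid of cells, each of which is a $(W_{s-1},H_{s-1})$-array. Sample a dyadic path $\Gamma$ of height $R$. Given $\Gamma$, fill the cells independently, with density $f_{s-1}$ on $\Gamma$ and density $1-\varphi/(R-1)$ off $\Gamma$. The resulting density is
\[
f_s=\E_\Gamma\prod_{\mathsf c}(1+\xi_{\mathsf c}^\Gamma),\qquad
\xi_{\mathsf c}^\Gamma=\begin{cases}f_{s-1}-1&\text{if }\mathsf c\in\Gamma,\\-\varphi/(R-1)&\text{otherwise,}\end{cases}
\]
where $\xi_{\mathsf c}^\Gamma$ is evaluated on the cell $\mathsf c$.

Each $\xi^\Gamma_{\mathsf c}$ has only components of degree greater than $j$. When the product is expanded, the terms involving two or more cells therefore have only components of degree at least $2j+2>t$. The term involving only $\mathsf c$ is $(f_{s-1}-1-\varphi)/R$, which has no component of degree at most $t$. Hence $f_s^{\leq t}=1$.

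\medskip\noindent\emph{The two norm bounds.}
Put $u=T_{\lambda_s}f_{s-1}-1$ and $v=T_{\lambda_s}\varphi$. We have $\lambda_s=\kappa_s\lambda_{s-1}$ and $\kappa_s^{j+1}\leq\delta_s/2$. Apply this to $f_{s-1}-1$, to $h$ and to $\varphi-h$, whose components all have degree greater than $j$. We get
\[
\|u\|_2,\ \|v\|_2\leq\delta_s,\qquad\|u\|_*,\ \|v\|_*\leq\delta_s/H_{s-1}.
\]
Now $T_{\lambda_s}f_s=\E_\Gamma\prod_{\mathsf c}A_{\mathsf c}^\Gamma$, where $A^\Gamma_{\mathsf c}$ equals $1+u$ on $\Gamma$ and $1-v/(R-1)$ off $\Gamma$.

Let $\theta=\delta_s^2$. Since $\log_2R\leq2^sb$, Lemma~\ref{path} applies with this $\theta$. The functions $u$ and $v$ are centered, so $|\langle A_{\mathsf c}^\Gamma,A_{\mathsf c}^{\Gamma'}\rangle|$ is at most
\[
1+\theta,\qquad1+\frac{\theta}{R-1},\qquad1+\frac{\theta}{(R-1)^2},
\]
according as $\mathsf c$ lies on both, one or neither of the paths. At most $8R$ cells are of the second kind and at most $4R^2$ are of the third. Thus the product of these bounds over any set of cells is at most $\mathcal E$. In particular, $\|T_{\lambda_s}f_s\|_2^2\leq\E\,\mathcal E\leq2$.

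Next let $S\neq\emptyset$, and let $S_{\mathsf c}$ be its part in the cell $\mathsf c$. The operator $g^{-|S|/2}D_{S,y}$ acts cell by cell on $\prod_{\mathsf c}A_{\mathsf c}^\Gamma$. When $S_{\mathsf c}\neq\emptyset$, it replaces $A_{\mathsf c}^\Gamma$ by a function of $L^2$ norm at most
\[
\min\Big(1,\ \frac{\delta_s}{H_{s-1}}\,w_{\mathsf c}(\Gamma)\Big).
\]
Use the second bound for one such cell and the first for the others. The Cauchy--Schwarz inequality and Lemma~\ref{path} give
\[
g^{-|S|}\|D_{S,y}T_{\lambda_s}f_s\|_2^2\leq\frac{\delta_s^2}{H_{s-1}^2}\,\E\big[w_{\mathsf c}(\Gamma)w_{\mathsf c}(\Gamma')\mathcal E\big]\leq\Big(\frac{5\delta_s}{H_{s-1}R}\Big)^2\leq\frac1{H_s^2}.
\]
This completes the proof of \eqref{inv}.

\medskip\noindent\emph{The trail.}
By \eqref{var}, every array with $f_0>0$ has a trail of variation at most $bW_0$. Suppose that every array with $f_{s-1}>0$ has a trail of variation at most $\nu W_{s-1}$. If $f_s(Y)>0$, there is a dyadic path on all of whose cells $f_{s-1}>0$. Concatenate trails of these cells. By \eqref{var}, the variation is at most
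\[
4R\,\nu W_{s-1}+4R(\log_2R+1)H_{s-1}\leq\big(\nu+(2^sb+1)4^{-s}\big)W_s .
\]
Since $b+\sum_{s\geq1}(2^sb+1)4^{-s}\leq3b$, we obtain (c).
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{main}}\label{slower}

We turn the array into a sequence, and the sequence into a permutation that is very nearly $k$-wise uniform. The following lemma, in the form of an argument of Alon and Lovett \cite{AL}, then removes the error. We write $(n)_k=n(n-1)\cdots(n-k+1)$.

\begin{lemma}\label{exact}
Let $\omega$ be a law on $\mathfrak S_n$. Suppose that, for all distinct $u_1,\dots,u_k$ and all distinct $v_1,\dots,v_k$,
\[
\big|\,\omega\big(\sigma(u_1)=v_1,\dots,\sigma(u_k)=v_k\big)-1/(n)_k\,\big|\leq n^{-4k}.
\]
Then there is a $k$-wise uniform law $\omega'\geq\omega/(1+n^{-k})$.
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform law, and let $\Pi$ be the permutation representation on $k$-tuples of distinct elements. The orthogonal projection of $d\omega/d\mu-1$ on the span of the matrix coefficients of $\Pi$ is
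\[
h(\sigma)=\sum_\pi(\dim\pi)\operatorname{tr}\big((\E_\omega\pi)^*\pi(\sigma)\big),
\]
where $\pi$ runs over the distinct nontrivial irreducible constituents of $\Pi$. Each $\E_\omega\pi$ is a block of $\E_\omega\Pi-\E_\mu\Pi$, whose operator norm is at most $n^k\cdot n^{-4k}$. Also $\sum_\pi(\dim\pi)^2\leq n^{2k}$. Thus $|h|\leq n^{-k}$, and
\[
\omega'=\frac{\omega+(n^{-k}-h)\mu}{1+n^{-k}}
\]
is a probability measure with $\E_{\omega'}\Pi=\E_\mu\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Choose $b$ with $\rho/8<2^b\leq\rho/4$. Taking $\rho_0$ large makes both $b$ and $n$ as large as we need. Use the parameters of \eqref{param} and Proposition~\ref{array}, and put $a=8b$. Since $W\leq4k^2H$,
\[
32aW^2/g\leq2^{12}k^4\,bg\,G^{2k-2}\leq k^4G^{2k-1}\leq(4G)^{2k-1}\leq n .
\]
Let $M$ be the largest multiple of $W$ with $32aM^2/g\leq n$. Then
\begin{equation}\label{M}
M\geq\frac1{32}\sqrt{\frac{ng}b}\geq\frac{c'\sqrt{n\rho}}{(\log\rho)^3}
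\end{equation}
for an absolute constant $c'>0$. In particular, $M\geq\sqrt n$.

Place $M/W$ independent arrays with density $f$ side by side. This gives an $(M,H)$-array $Y$, any $k$ of whose entries are independent and uniform. It has a trail $\zeta$ of variation at most $4bM=aM/2$, which we choose as a function of $Y$.

\medskip\noindent\emph{Step 1: a sequence with a long increasing subsequence.}
Put $K=2aM$. The sequence will have length $n'=MK/g\leq n/16$. It is indexed, in lexicographic order, by the pairs $(x,i)$ with $0\leq x<M$ and $1\leq i\leq K/g$.

Let $Z_{x,i}$ be uniform on $\{0,\dots,K/g-1\}$ and let $Y^*_{x,i}$ be uniform on $\{0,\dots,g-1\}$, all independent of each other and of $Y$. Call $(x,i)$ \emph{active} if $Z_{x,i}<H/g$ and $Z_{x,i'}\neq Z_{x,i}$ for all $i'<i$. With values in $\{0,\dots,K-1\}$, define
\[
X^*_{x,i}=ax+gZ_{x,i}+Y^*_{x,i}\bmod K,\qquad
X_{x,i}=\begin{cases}ax+gZ_{x,i}+Y_{x,Z_{x,i}}&\text{if $(x,i)$ is active,}\\X^*_{x,i}&\text{otherwise.}\end{cases}
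\]
The terms of $X^*$ are independent and uniform. Given $Z$, distinct active indices use distinct entries of $Y$. Hence any $k$ terms of $X$ are also independent and uniform.

Let $\chi(x)=ax+\zeta(x)$ and $\Delta(x)=\max_{x'\leq x}\chi(x')-\chi(x)$. If $x+1$ is a strict record of $\chi$, then $\Delta(x+1)=0\leq\Delta(x)$. Otherwise,
\[
\Delta(x+1)\leq\Delta(x)-a+|\zeta(x+1)-\zeta(x)| .
\]
Since $\Delta(0)=0$ and $\Delta\geq0$, at most $M/2$ columns fail to be strict records.

Given $Y$, the events that some $Z_{x,i}$ equals $\lfloor\zeta(x)/g\rfloor$ are independent for different $x$. Each has probability at least $1-1/e$. On this event, column $x$ contains a term of $X$ equal to $\chi(x)$. By Hoeffding's inequality,
\begin{equation}\label{long}
\p\big(\ell(X)<M/4\big)\leq e^{-M/60}.
\end{equation}

\medskip\noindent\emph{Step 2: no value is taken too often.}
For $\xi\in\{0,\dots,K-1\}^{n'}$, let $N_r(\xi)$ be the number of terms equal to $r$. Call $\xi$ \emph{admissible} if $N_r(\xi)\leq16M/g$ for all $r$.

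The variable $N_r(X^*)$ is binomial with mean $M/g$, so it exceeds $8M/g$ with probability at most $e^{-M/g}$. Moreover,
\[
N_r(X)\leq N_r(X^*)+\sum_x\eta_x ,
\]
where $x$ runs over the columns with $0\leq r-ax<H$, and $\eta_x$ is the indicator of $Y_{x,\lfloor(r-ax)/g\rfloor}\equiv r-ax\pmod g$.

These columns meet at most two of the independent arrays. By Proposition~\ref{array}(b), the joint density $F$ of those arrays satisfies $\|T_\lambda F\|_2\leq2$. With $\tau=1/(g\Lambda^2)$, the Cauchy--Schwarz inequality gives
\[
\E\prod_x\big(1+\tau(\eta_x-\tfrac1g)\big)
=\Big\langle T_\lambda F,\ \prod_x\big(1+\tfrac\tau\lambda(\eta_x-\tfrac1g)\big)\Big\rangle
\leq2\,(1+\tau^2\Lambda^2)^{M/2}\leq2e^{M\tau/(2g)}.
\]
Each factor on the left is at least $(1-\tau/g)(1+\tau)^{\eta_x}\geq\exp(-2\tau/g+\tau\eta_x/2)$. By Markov's inequality,
\[
\p\Big(\sum_x\eta_x\geq8M/g\Big)\leq2e^{-M\tau/g}.
\]
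Therefore each of $X$ and $X^*$ is inadmissible with probability at most $3n\exp(-M/(g\Lambda)^2)$.

We have $M\geq H$ and $\log H\leq kb$, so \eqref{param} gives
\[
\frac{M}{(g\Lambda)^2\log M}\geq\frac{G^{k-1}}{g\Lambda^2kb}\geq\frac{2000\,b\,G^{k-2}}{k}\geq30k .
\]
As $n\leq M^3$, the probability of being inadmissible is at most $3n^{1-10k}$.

\medskip\noindent\emph{Step 3: the permutation.}
Cut $\{1,\dots,n\}$ into consecutive intervals $I_0,\dots,I_{K-1}$, each of size at least $\lfloor n/K\rfloor\geq16M/g$. To a vector $\xi=(\xi_1,\dots,\xi_{n'})$ we associate a random permutation $\sigma_\xi$ as follows. Choose a uniform subset $P=\{p_1<\dots<p_{n'}\}$ of $\{1,\dots,n\}$.
\begin{itemize}
\item[-] If $\xi$ is admissible, choose $\sigma_\xi$ uniformly among the permutations with $\sigma(p_i)\in I_{\xi_i}$ for all $i$. In this case $\ell(\sigma_\xi)\geq\ell(\xi)$.
\item[-] Otherwise, choose $\sigma_\xi$ uniformly in $\mathfrak S_n$.
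\end{itemize}

We first claim that $\sigma_{X^*}$ is exactly uniform. Fix $\pi\in\mathfrak S_n$. For each $P$, exactly one vector $\xi$ is compatible with $\pi$, and it has probability $K^{-n'}$. Both its admissibility and the number of permutations compatible with it depend only on the numbers $|\pi(P)\cap I_r|$. As $P$ runs over the subsets of size $n'$, so does $\pi(P)$. Hence $\p(\sigma_{X^*}=\pi)$ does not depend on $\pi$.

Now fix $P$ and $k$ constraints $\sigma(u_1)=v_1,\dots,\sigma(u_k)=v_k$ as in Lemma~\ref{exact}. Among the constraints with value in $I_r$, let $\alpha_r$ have their position in $P$ and let $\beta_r$ have their position outside $P$. For admissible $\xi$, the probability that $\sigma_\xi$ satisfies all the constraints is
\[
\Psi(\xi)=\prod_{(l,i):\,u_l=p_i}\one_{v_l\in I_{\xi_i}}\ \cdot\ \prod_r\frac{(|I_r|-N_r(\xi))_{\beta_r}}{(|I_r|)_{\alpha_r+\beta_r}}\ \cdot\ \frac1{(n-n')_{\sum_r\beta_r}} .
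\]
Use this formula to define $\Psi$ for every $\xi$. Then $|\Psi|\leq(2n)^k$. Since $N_r(\xi)=\sum_i\one_{\xi_i=r}$, the function $\Psi$ is a sum of functions of at most $k$ coordinates each. Consequently $\E\Psi(X)=\E\Psi(X^*)$.

By Step 2, the probabilities that $\sigma_X$ and $\sigma_{X^*}$ satisfy the constraints differ by at most
\[
2\cdot3n^{1-10k}\big(1+(2n)^k\big)\leq n^{-4k}.
\]
Averaging over $P$, we see that Lemma~\ref{exact} applies to the law of $\sigma_X$. It yields a $k$-wise uniform permutation $\sigma$ for which, by \eqref{long},
\[
\p\big(\ell(\sigma)<M/4\big)\leq e^{-M/60}+3n^{1-10k}+n^{-k}\leq1/n .
\]
Together with \eqref{M}, this proves the assertion.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{main}}\label{supper}

Put $\ell_0=n^{k/(2k-1)}$. We may assume that $k\leq\lceil\log n\rceil+1$, since for this value of $k$ the claimed bound is already $O(\sqrt n)$.

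Let $u\geq1$ be an integer, and suppose that $\ell(X)\geq uk$. Split an increasing subsequence of length $uk$ into $u$ consecutive groups of $k$ terms. The spans of their indices sum to at most $n$, and the spans of their values sum to at most $1$. So at least $u/2$ groups have index span at most $4n/u$ and value span at most $4/u$.

By $k$-wise independence, the expected number of increasing subsequences of length $k$ with such spans is at most
\[
n\cdot\frac{(4n/u)^{k-1}}{(k-1)!}\cdot\frac{(4/u)^{k-1}}{(k-1)!}.
\]
Markov's inequality and the bound $(k-1)!\geq(k/2e)^{k-1}$ give
\[
\p\big(\ell(X)\geq uk\big)\leq\frac{2k(8e)^{2k-2}n^k}{(uk)^{2k-1}}\leq\Big(\frac{50\,\ell_0}{uk}\Big)^{2k-1}.
\]
Since $2k-1\geq3$, summing over $u$ gives
\[
\E\,\ell(X)\leq k+\int_0^\infty\min\big(1,(50\ell_0/x)^3\big)\,dx=k+75\,\ell_0=O(\ell_0).\eqno\qed
\]

\subsection{Proof of Theorem~\ref{lln} and Corollary~\ref{threshold}}\label{slln}

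Represent $X$ by the points $(i/\sqrt n,\sqrt nX_i)$ of $[0,\sqrt n]^2$, so that increasing subsequences become chains. We compare $X$ with an independent sequence on regions that contain few points. The comparison is the standard truncated inclusion--exclusion.

\begin{lemma}\label{local}
Let $\mathcal A$ be a Borel set, and let $\mu$ be the expected number of points in $\mathcal A$. The law of the set $\Xi$ of points in $\mathcal A$ is within total variation distance $2(3e\mu/k)^k$ of its law for an independent sequence.
\end{lemma}

\begin{proof}
Let $F$ be a function of $\Xi$ with values in $[0,1]$. By M\"obius inversion, $F(\Xi)=\sum_{S\subset\Xi}\widehat F(S)$ with $|\widehat F(S)|\leq2^{|S|}$. The sum over $|S|<k$ has the same expectation under both laws. With $N=|\Xi|$, the remainder vanishes if $N<k$. Otherwise its modulus is at most
\[
1+\sum_{s<k}2^s\binom Ns\leq\binom Nk\Big(1+\sum_{s<k}2^s\binom ks\Big)\leq3^k\binom Nk .
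\]
Under both laws, $\E\binom Nk\leq\mu^k/k!\leq(e\mu/k)^k$.
\end{proof}

A square of side $A\geq1$ contains at most $2A^2$ points on average. For an independent sequence, the number of points in a rectangle is binomial. Given this number, the points form a uniform permutation.

\begin{proof}[Proof of Theorem~\ref{lln}]
We may assume that $\varepsilon<1$.

(i) Let $\ell_A$ be the length of the longest chain in a half-open square of side $A$ contained in $[0,\sqrt n]^2$. For an independent sequence, the number of points in the square tends in law to a Poisson variable of mean $A^2$. By \cite{LS,VK}, we can fix $A$ such that
\[
\E\min(\ell_A,3A)\geq(2-\varepsilon/3)A
\]
for all large $n$ and all such squares. By Lemma~\ref{local}, the same expectation is at least $(2-2\varepsilon/3)A$ for a $k$-wise independent sequence, once $k$ is large enough in terms of $A$ and $\varepsilon$. We conclude by concatenating chains from $\lfloor\sqrt n/A\rfloor$ squares along the diagonal.

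(ii) We use the following consequence of the large deviation theorem of Deuschel and Zeitouni \cite{DZ}. For every $x>2$ there is $c_x>0$ such that a uniform $\sigma_N\in\mathfrak S_N$ satisfies $\p(\ell(\sigma_N)\geq x\sqrt N)\leq e^{-c_x\sqrt N}$ for all large $N$.

Put $\eta=\varepsilon/8$ and $p=\lceil2\log n\rceil$. Tile the plane by squares of side $A\geq1$. A \emph{tube} is a sequence of $p$ tiles, each immediately above or to the right of the previous one. Call a tube \emph{bad} if it contains a chain longer than $(1+2\eta)pA$.

The smallest rectangle containing a tube has half-perimeter $(p+1)A$. For large $n$, it therefore contains on average at most $(1+\eta/2)(pA/2)^2$ points. Apply Chernoff's bound at the level $(1+\eta)(pA/2)^2$, and then the estimate above with $x=2(1+\eta)$. This shows that, for an independent sequence and large $n$, a given tube is bad with probability at most $e^{-\gamma pA}$. Here $\gamma>0$ depends only on $\eta$. Fix $A\geq1$ with $\gamma A\geq2$.

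The tube itself contains on average at most $2pA^2$ points. If $k\geq6e^2A^2p$, Lemma~\ref{local} shows that it is bad for $X$ with probability at most $3e^{-2p}$. At most $4n2^p$ tubes start in a tile meeting $[0,\sqrt n]^2$. So, for large $n$, none of them is bad with probability at least $1-1/n$.

Every chain is covered by at most $2\sqrt n/(pA)+2$ such tubes. If none is bad, then for large $n$
\[
\ell(X)\leq(1+2\eta)(2\sqrt n+2pA)\leq(2+\varepsilon)\sqrt n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{threshold}]
Suppose that $k_n/\log n\to\infty$, and fix $\varepsilon>0$. Since $\ell\leq n$, Theorem~\ref{lln} gives, for large $n$,
\[
\E\big(\ell-(2+\varepsilon)\sqrt n\big)_+\leq1\qquad\text{and}\qquad\E\,\ell\geq(2-\varepsilon)\sqrt n .
\]
Hence $\E|\ell-2\sqrt n|\leq2+3\varepsilon\sqrt n$, which proves (i).

Put $\rho_n=n^{1/(2k_n-1)}$. This sequence tends to infinity when $k_n/\log n\to0$, and it is bounded if and only if $\liminf k_n/\log n>0$. Since $\sqrt\rho/(\log\rho)^3\to\infty$ as $\rho\to\infty$, statements (ii) and (iii) follow from Theorem~\ref{main}.
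\end{proof}

\end{document}
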